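\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frl}{\mathfrak{l}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frq}{\mathfrak{q}}
\newcommand{\fru}{\mathfrak{u}}
\newcommand{\frz}{\mathfrak{z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\Gd}{\widehat{G}^{\mathrm{d}}}
\newcommand{\Lss}{L_{\mathrm{ss}}}
\newcommand{\Ld}{\widehat{L}_{\mathrm{ss}}^{\mathrm{d}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[An elementary proof of finiteness for Dirac cohomology]
{Unitary representations with Dirac cohomology:\\
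an elementary proof of finiteness\\ for complex Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a connected complex simple Lie group $G$, write $\Gd$ for the part of the
unitary dual where Dirac cohomology does not vanish. Ding and Dong proved that
$\Gd$ is made up of a finite scattered set and a finite number of strings, each
string being cohomologically induced in the good range from a scattered
representation of a Levi subgroup. We give a short proof of this theorem.
Finiteness follows from the Dirac inequality by compactness. The strings are
handled by ordinary parabolic induction and Frobenius reciprocity. No theorem on
the unitarity or on the Dirac cohomology of cohomologically induced modules is
needed.
\end{abstract}

\maketitle

\section{Introduction}

The operator that Dirac wrote down for the electron in 1928 \cite{Di} entered
representation theory in 1972. Parthasarathy \cite{P1} then used its analogue on
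a symmetric space to realize discrete series, a program finished by Atiyah and
Schmid \cite{AS}. The square of this operator also yields a necessary condition
for unitarity, the Dirac inequality \cite{P2}. Vogan's Dirac cohomology
\cite{Vog97} records the cases of equality, and Huang and Pand\v zi\'c \cite{HP}
proved that it determines the infinitesimal character whenever it is nonzero.
For complex groups, Ding and Dong \cite{DD} showed that classifying the unitary
representations with nonzero Dirac cohomology is a finite problem. The purpose of
this note is to prove their theorem by simpler means.

To state it, regard a connected complex semisimple Lie group $G$ as a real group,
with Cartan involution $\theta$, maximal compact subgroup $K=G^\theta$ and Cartan
decomposition $\frg_0=\frk_0+\frp_0$. Gothic letters without the subscript $0$
stand for complexifications. Take a basis $\{Z_i\}$ of $\frp_0$, orthonormal for
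the Killing form, and a spin module $S_G$ for the Clifford algebra of $\frp$. For
every $(\frg,K)$-module $\pi$, the Dirac operator $D=\sum_i Z_i\otimes Z_i$ acts
on $\pi\otimes S_G$, and the Dirac cohomology of $\pi$ is the $\frk$-module
\[
H_D(\pi)=\Ker D/(\Ker D\cap \operatorname{Im} D).
\]
If $\pi$ is unitary, then $D$ is self-adjoint, so that
\begin{equation}\label{eq-unitary}
D^2\geq 0 \qquad\text{and}\qquad H_D(\pi)=\Ker D^2 .
\end{equation}

Write $\Gd$ for the set of classes of irreducible unitary $\pi$ with
$H_D(\pi)\neq0$. In Zhelobenko's notation, each member of $\Gd$ has the form
$J(\lambda,-s\lambda)$, with $2\lambda$ a regular dominant integral weight and $s$
an involution in the Weyl group. When some simple reflections are missing from
$s$, varying the corresponding coordinates of $\lambda$ produces a \emph{string}
of modules. Sections \ref{sec-families} and \ref{sec-strings} give the details.
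For simple $G$, the following is Theorem A of \cite{DD}.

\medskip
\noindent\textbf{Theorem A.}
{\itshape For every connected complex semisimple Lie group $G$, the set $\Gd$ is
the disjoint union of
\begin{itemize}
\item[a)] a finite set, the scattered part, whose members are precisely the
unitary $J(\lambda,-s\lambda)$ with nonzero Dirac cohomology for which every
reduced expression of $s$ involves all the simple reflections; and
\item[b)] a finite number of strings.
\end{itemize}
For each of these strings there are a proper $\theta$-stable parabolic
subalgebra, with Levi subgroup $L$, and a unitary representation $\sigma$ of $L$
whose restriction to $\Lss=[L,L]$ lies in the scattered part of $\Ld$, with the
following property. Every member of the string is cohomologically induced, in the
good range, from $\sigma$ tensored with a one-dimensional unitary character of
$L$.}
\medskip

The proof has two steps. For the first, the crudest case of the Dirac inequality
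reads $\|2\lambda\|\leq\|\lambda+s\lambda\|+\|2\rho\|$. If $s$ involves all the
simple reflections, it fixes no nonzero dominant vector, and compactness bounds
$\lambda$. For the second, suppose that $s$ lies in the Weyl group of a standard
Levi subgroup $L$. The module parabolically induced from $J_L(\lambda,-s\lambda)$
is Hermitian and is generated by its lowest $K$-type, so it is irreducible.
Unitarity then passes in both directions by integration over $K$, and Dirac
cohomology does so by Frobenius reciprocity.

We know of the following earlier approaches.
\begin{itemize}
\item[$\bullet$] Ding and Dong \cite{DD} use the spin norm, which rests on the
PRV component \cite{PRV}. They split the resulting inequality into a quadratic
form and an error term, and estimate each by an expansion along a reduced word.
For the strings they invoke Vogan's unitarity theorem for cohomological induction
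\cite{Vog84}, and a theorem of Dong \cite[Theorem 6.1]{D1} on the Dirac
cohomology of cohomologically induced modules.
\item[$\bullet$] Dong \cite{D2} proves a finiteness theorem for real groups by a
short argument whose main step he credits to Vogan. It relies on the
Helgason--Johnson bound for the continuous parameter, on the same theorem of
\cite{Vog84}, and on the formula of Dong and Huang \cite{DH} for Dirac cohomology.
\item[$\bullet$] The FPP conjecture gives a far sharper bound for the scattered
part. It was proved for complex groups by Dong and Wong \cite{DW}, and in general,
through Hodge theory, by Davis and Mason-Brown \cite{DM}. It does not address the
Dirac cohomology of the strings.
\end{itemize}
None of the tools just listed is used below. We need the classical theory of the
principal series, Parthasarathy's formula for $D^2$, and the theorem of Huang and
Pand\v zi\'c. Since Theorem A is phrased in terms of cohomological induction, we
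must also quote how that functor shifts parameters (Theorem \ref{thm-parameter}).
This is used once, at the very end, to restate the result in that language.

Several ingredients are borrowed. Lemma \ref{lemma-BP} is due to Barbasch and
Pand\v zi\'c \cite{BP}. So is the idea of applying Frobenius reciprocity, with
which they showed that nonvanishing of Dirac cohomology passes from $L$ to $G$
\cite[Theorem 2.4]{BP}. Our point is that, for the Levi subgroup attached to $s$,
a look at the center shows the two multiplicity spaces to be \emph{equal}. This is
close in spirit to the bottom layer arguments of \cite{SpV} and
\cite[\S 2.7]{B}. Lemma \ref{lemma-cyclic} is a case of a cyclicity criterion
going back to Zhelobenko, and we prove it by the usual reduction to rank one.
Comparing signatures across an irreducible induced module is a standard device,
and the fact that the members of a string are parabolically induced is known (see
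\cite[\S 2.3]{DW}). Our bound is not meant for computation, where the estimates
of \cite{DD} are better, and we do not revisit their tables for $F_4$.

Section 2 fixes notation and states the results that we quote. Section 3 contains
the proof. We write $\mathbb{P}$ for the set of positive integers.

\section{Preliminaries}

Choose a Borel subgroup $B$ of $G$ containing a $\theta$-stable Cartan subgroup
$H=TA$, where $T=H\cap K$. This determines the Weyl group $W$ of
$(\frg_0,\frh_0)$, the simple roots $\alpha_1,\dots,\alpha_l$, the simple
reflections $s_1,\dots,s_l$ and the half sum $\rho$ of the positive roots. We
identify the character group $\widehat T$ with the lattice of holomorphic
characters of $H$ in $\frh_0^*$, and call a weight \emph{real} if it lies in the
real span of $\widehat T$. The coordinates of a weight $\lambda$ are the numbers
$\lambda_i=\langle\lambda,\check\alpha_i\rangle$. For $\gamma$ dominant integral,
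$V_\gamma$ is the irreducible $\frk$-module of highest weight $\gamma$. As in
\cite{BP}, we identify $\frh^*$ with $\frh_0^*\times\frh_0^*$, in such a way that
$(\xi,\eta)$ restricts to $\xi-\eta$ on $T$ and to $\xi+\eta$ on $A$.

\subsection{Zhelobenko classification}
In this subsection $G$ may be any connected complex reductive group. If
$\xi-\eta\in\widehat T$, then $(\xi,\eta)$ defines a character of $H$, hence of
$B$. Normalized induction gives the principal series $(\frg,K)$-module
$X(\xi,\eta)$. It has finite length, and its infinitesimal character is the
$W\times W$-orbit of $(\xi,\eta)$. It contains the $K$-type of extremal weight
$\xi-\eta$, its \emph{lowest $K$-type}, exactly once. The composition factor
containing this $K$-type is called $J(\xi,\eta)$.

\begin{thm}[Zhelobenko \cite{Zh}; see also \cite{Du}]\label{thm-Zh}\leavevmode
\begin{itemize}
\item[a)] The $J(\xi,\eta)$ exhaust the irreducible $(\frg,K)$-modules, and the
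parameters giving the same module as $(\xi,\eta)$ are the $(w\xi,w\eta)$ with
$w\in W$.
\item[b)] For real $\xi$ and $\eta$, the module $J(\xi,\eta)$ carries a
nondegenerate invariant Hermitian form exactly when $(w\xi,w\eta)=(-\eta,-\xi)$
for some $w\in W$.
\item[c)] If $\xi+\eta$ is real and dominant, then $J(\xi,\eta)$ is the unique
irreducible quotient of $X(\xi,\eta)$. Equivalently, $X(\xi,\eta)$ is generated
by its lowest $K$-type.
\item[d)] If $G$ has a single positive root $\alpha$, then $X(\xi,\eta)$ is
irreducible unless $\langle\xi,\check\alpha\rangle$ and
$\langle\eta,\check\alpha\rangle$ are nonzero integers of the same sign.
\end{itemize}
\end{thm}

\subsection{Dirac cohomology}
As a $\frk$-module, $S_G$ is a multiple of the self-dual module $V_\rho$
\cite[Lemma 2.2]{BP}. Suppose that $\pi$ has infinitesimal character
$(\lambda,-\lambda)$, with $\lambda$ real. By Parthasarathy's formula \cite{P1},
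$D^2$ acts on the $V_\gamma$-isotypic part of $\pi\otimes S_G$ by a positive
multiple of
\begin{equation}\label{eq-square}
\|\gamma+\rho\|^2-\|2\lambda\|^2 .
\end{equation}

\begin{thm}[Huang and Pand\v zi\'c \cite{HP}]\label{thm-HP}
If $\pi$ is irreducible and $V_\gamma$ occurs in $H_D(\pi)$, then $\pi$ has
infinitesimal character $(\lambda,-\lambda)$, where $2\lambda=\gamma+\rho$.
\end{thm}

\subsection{Parabolic induction}\label{sec-parabolic}
To a subset $I$ of $\{1,\dots,l\}$ we attach the parabolic subgroup
$P=LN\supseteq B$ whose Levi factor $L\supseteq H$ has simple roots $\alpha_j$,
$j\notin I$. Objects belonging to $L$ carry the subscript $L$. Thus $K_L=K\cap L$,
and $W_L$ is generated by the $s_j$ with $j\notin I$.

Normalized induction $\Ind_P^G$ is exact, and it takes $X_L(\xi,\eta)$ to
$X(\xi,\eta)$. For an $(\frl,K_L)$-module $Z$ of finite length, the $K$-module
$\Ind_P^GZ$ consists of the $K$-finite functions $f\colon K\to Z$ such that
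$f(km)=m^{-1}f(k)$ for $m\in K_L$. A nondegenerate invariant Hermitian form on $Z$
yields one on $\Ind_P^GZ$, namely
\begin{equation}\label{eq-form}
(f_1,f_2)=\int_K\bigl(f_1(k),f_2(k)\bigr)_Z\,dk .
\end{equation}
For these standard facts see \cite[Chapter XI]{KV}.

Write $\frk_L=\frz\oplus\frk'$, where $\frz$ is the center and
$\frk'=[\frk_L,\frk_L]$. For a weight $\xi$, let $\xi'$ be its restriction to the
Cartan subalgebra of $\Lss$. The coordinates of $\xi'$ are the $\xi_j$ with
$j\notin I$. In particular, $\rho'$ is the half sum of the positive roots of
$\Lss$. The group $L$ is the product of $\Lss$ and its center, and the center acts
on $X_L(\xi,\eta)$ through the inducing character. Hence
\begin{equation}\label{eq-restrict}
J_L(\xi,\eta)|_{\Lss}=J_{\Lss}(\xi',\eta').
\end{equation}
If $\zeta$ is orthogonal to the roots of $L$ and $2\zeta\in\widehat T$, then the
character $(\zeta,-\zeta)$ of $H$ extends to a unitary character $\chi_\zeta$ of
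$L$, and
\begin{equation}\label{eq-twist}
J_L(\xi,\eta)\otimes\chi_\zeta=J_L(\xi+\zeta,\eta-\zeta).
\end{equation}
This applies to $\zeta=\pm\rho_N$, where $\rho_N$ is the half sum of the roots of
$N$.

\subsection{Cohomological induction}
The same $L$ is the Levi subgroup of the $\theta$-stable parabolic subalgebra
$\frq=\frl+\fru$, where $\fru$ has the roots $(\alpha,0)$ and $(0,-\alpha)$ for
$\alpha$ a root of $N$. Their half sum is $\rho(\fru)=(\rho_N,-\rho_N)$. An
$(\frl,K_L)$-module with real infinitesimal character $\Lambda$ is \emph{in the
good range} if $\Lambda+\rho(\fru)$ pairs positively with every root of $\fru$.
Let $\caL_S$, where $S=\dim(\fru\cap\frk)$, be the cohomological induction functor
of \cite[Chapter V]{KV}.

\begin{thm}[{\cite{Vog84}, \cite[Chapter XI]{KV}}]\label{thm-parameter}
Let $\lambda$ be real, dominant and regular, and let $s\in W_L$ satisfy
$\lambda+s\lambda\in\widehat T$. Then
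\[
J(\lambda,-s\lambda)\cong
\caL_S\bigl(J_L(\lambda,-s\lambda)\otimes\chi_{-\rho_N}\bigr).
\]
\end{thm}

This is the complex case of the rule that $\caL_S$ shifts Langlands parameters by
$\rho(\fru)$. See \cite[Theorem 2.5]{D2} and the paragraph following it for the
general statement, and compare \cite[\S2.3]{DW}. It makes no assertion about
unitarity or Dirac cohomology.

\section{Proof of Theorem A}

\subsection{$s$-families}\label{sec-families}
By an involution we mean any $s\in W$ with $s^2=e$. Following \cite{DD}, set
\[
\Lambda(s)=\{\lambda\mid 2\lambda_i\in\mathbb{P}\text{ for all }i,\
\lambda+s\lambda\in\widehat T\},
\]
and call the set of modules $J(\lambda,-s\lambda)$, $\lambda\in\Lambda(s)$, the
\emph{$s$-family}.

\begin{lemma}[Barbasch and Pand\v zi\'c \cite{BP}]\label{lemma-BP}\leavevmode
\begin{itemize}
\item[a)] Each member of $\Gd$ equals $J(\lambda,-s\lambda)$ for a unique
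involution $s$ and a unique $\lambda\in\Lambda(s)$.
\item[b)] A unitary member $\pi=J(\lambda,-s\lambda)$ of an $s$-family lies in
$\Gd$ if and only if
$\Hom_{\frk}(V_{2\lambda-\rho}\otimes V_\rho,\pi)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
a) By Theorems \ref{thm-HP} and \ref{thm-Zh}(a), the module is
$J(\lambda,-s\lambda)$ for a unique $\lambda$ with all $2\lambda_i\in\mathbb P$ and
a unique $s\in W$. Theorem \ref{thm-Zh}(b) provides $w\in W$ with
$w\lambda=s\lambda$ and $ws\lambda=\lambda$. Regularity of $\lambda$ gives $w=s$
and $s^2=e$.

b) By Theorem \ref{thm-HP}, only $V_{2\lambda-\rho}$ can occur in $H_D(\pi)$. By
\eqref{eq-unitary} and \eqref{eq-square}, every copy of it in $\pi\otimes S_G$
lies in $H_D(\pi)$. So $H_D(\pi)\neq0$ exactly when $V_{2\lambda-\rho}$ occurs in
$\pi\otimes V_\rho$. Now use that $V_\rho$ is self-dual.
\end{proof}

\subsection{Involutions and strings}\label{sec-strings}
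All reduced expressions of $s$ involve the same simple reflections
\cite[\S5.5]{Hum}. Let $I(s)$ be the set of those $i$ for which $s_i$ is not among
them. When $I(s)$ is non-empty, group the elements of $\Lambda(s)$ according to
their coordinates $\lambda_j$, $j\notin I(s)$. The resulting classes, and the
corresponding sets of modules, are the \emph{strings}. When $I(s)$ is empty, we
have the following estimate.

\begin{lemma}\label{lemma-compact}
If $I(s)$ is empty, then there is a constant $c<1$ such that
$\|x+sx\|\leq c\,\|2x\|$ for all real dominant $x$.
\end{lemma}

\begin{proof}
Let $x$ be a dominant unit vector. Its stabilizer in $W$ is generated by the $s_i$
with $x_i=0$ \cite[\S1.12]{Hum}. Some $x_i$ is nonzero, so $sx\neq x$, and
therefore $\|x+sx\|<2$. The lemma follows because the dominant unit vectors form a
compact set.
\end{proof}

\subsection{Cyclicity of the lowest $K$-type}

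\begin{lemma}\label{lemma-cyclic}
Let $G$ be connected complex reductive, and let $\xi,\eta$ be real with
$\xi-\eta\in\widehat T$. Suppose that no positive root pairs negatively with both
$\xi$ and $\eta$, as is the case when $\xi$ is dominant. Then $X(\xi,\eta)$ is
generated by its lowest $K$-type. In particular, $J(\xi,\eta)$ is a quotient of
$X(\xi,\eta)$.
\end{lemma}

\begin{proof}
We use induction on the number of positive roots pairing negatively with
$\xi+\eta$. If there are none, Theorem \ref{thm-Zh}(c) applies. Otherwise
$\langle\xi+\eta,\alpha\rangle<0$ for some simple root $\alpha$, and the hypothesis
forces
\begin{equation}\label{eq-signs}
\langle\xi,\check\alpha\rangle\,\langle\eta,\check\alpha\rangle\leq0 .
\end{equation}
Let $M$ be the Levi subgroup with roots $\pm\alpha$. The modules $X_M(\xi,\eta)$
and $X_M(s_\alpha\xi,s_\alpha\eta)$ are irreducible by Theorem \ref{thm-Zh}(d),
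hence isomorphic by Theorem \ref{thm-Zh}(a). Inducing to $G$ gives
$X(\xi,\eta)\cong X(s_\alpha\xi,s_\alpha\eta)$. Now $s_\alpha$ permutes the
positive roots other than $\alpha$ and preserves \eqref{eq-signs}. So the new pair
satisfies the hypothesis, and our number has dropped by one.
\end{proof}

\subsection{Proof of Theorem A}

\begin{prop}\label{prop-empty}
If $I(s)$ is empty, then only finitely many members of the $s$-family are unitary.
\end{prop}

\begin{proof}
Let $\pi=J(\lambda,-s\lambda)$ be unitary, with lowest $K$-type $V_\mu$. Then
$\|\mu\|=\|\lambda+s\lambda\|$, and $V_{\mu+\rho}\subseteq V_\mu\otimes V_\rho$
occurs in $\pi\otimes S_G$. By \eqref{eq-unitary}, \eqref{eq-square} and Lemma
\ref{lemma-compact},
\begin{equation}\label{eq-bound}
\|2\lambda\|\leq\|\mu+2\rho\|\leq\|\lambda+s\lambda\|+\|2\rho\|
\leq c\,\|2\lambda\|+\|2\rho\| .
\end{equation}
Since $c<1$, this confines $2\lambda$ to a bounded subset of the weight lattice.
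\end{proof}

\begin{prop}\label{prop-Levi}
Let $\pi=J(\lambda,-s\lambda)$ belong to the $s$-family, and let $P=LN$ be attached
to $I(s)$, so that $s\in W_L$. Put $Z=J_L(\lambda,-s\lambda)$ and
$Z'=Z|_{\Lss}=J_{\Lss}(\lambda',-s\lambda')$. Then
\begin{itemize}
\item[a)] $\pi\cong\Ind_P^GZ$;
\item[b)] if one of $\pi$, $Z$, $Z'$ is unitary, then so are the other two;
\item[c)] $\Hom_{\frk}(V_{2\lambda-\rho}\otimes V_\rho,\pi)\cong
\Hom_{\frk'}(V_{2\lambda'-\rho'}\otimes V_{\rho'},Z')$.
\end{itemize}
Consequently, $\pi\in\Gd$ if and only if $Z'\in\Ld$.
\end{prop}

\begin{proof}
a) Put $Y=\Ind_P^GZ$. By Lemma \ref{lemma-cyclic} for $L$, the module $Z$ is a
quotient of $X_L(\lambda,-s\lambda)$, so $Y$ is a nonzero quotient of
$X(\lambda,-s\lambda)$. By the same lemma for $G$, it is generated by the image
$E$ of the lowest $K$-type, and this $K$-type occurs exactly once in $Y$. Theorem
\ref{thm-Zh}(b), with $w=s$, gives $Z$ a nondegenerate invariant Hermitian form,
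and \eqref{eq-form} gives one to $Y$. A proper submodule of $Y$ does not contain
the $K$-type $E$, so it is orthogonal to $E$. It is then orthogonal to the
submodule $Y$ generated by $E$, hence zero. Thus $Y$ is irreducible, and
$Y\cong\pi$ because $Y$ contains $E$.

b) An invariant Hermitian form on an irreducible module is unique up to a real
scalar. The form on $Z$ is also an invariant form on $Z'$. So it suffices to show
that \eqref{eq-form} is definite exactly when the form on $Z$ is. If the latter is
definite, so is the integral. If not, it is positive definite on some irreducible
$K_L$-submodule $Z_+$ and negative definite on another one, $Z_-$. The functions
with values in $Z_+$ and those with values in $Z_-$ form nonzero subspaces of $Y$,
on which \eqref{eq-form} has opposite signs.

c) Passing to the universal cover of $G$ changes neither side, so we may assume
that $F=V_{2\lambda-\rho}\otimes V_\rho$ is a $K$-module. The groups $K$ and $K_L$
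are connected, so (a) and Frobenius reciprocity give
\[
\Hom_{\frk}(F,\pi)\cong\Hom_{\frk_L}(F,Z).
\]
The center $\frz$ acts on $Z$ by $(\lambda+s\lambda)|_{\frz}=2\lambda|_{\frz}$,
since $s\in W_L$. The right-hand side is therefore $\Hom_{\frk'}(F_0,Z')$, where
$F_0$ is the subspace of $F$ on which $\frz$ acts by $2\lambda|_\frz$.

It remains to identify $F_0$. The space $F$ is spanned by products of vectors of
weights $2\lambda-\rho-\beta_1$ and $\rho-\beta_2$, where $\beta_1$ and $\beta_2$
are sums of simple roots. Such a product lies in $F_0$ exactly when
$\beta_1+\beta_2$ vanishes on $\frz$, that is, when both $\beta_1$ and $\beta_2$
involve only simple roots of $L$. In any $V_\gamma$, the weight spaces
$\gamma-\beta$ with $\beta$ of this kind add up to the $\frk'$-module generated by
the highest weight vector, which is $V_{\gamma'}$. Hence
$F_0=V_{2\lambda'-\rho'}\otimes V_{\rho'}$.

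The last assertion follows from (b), (c) and Lemma \ref{lemma-BP}(b), applied to
$G$ and to $\Lss$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Lemma \ref{lemma-BP}(a), the set $\Gd$ is the disjoint union of its
intersections with the finitely many $s$-families. Those with $I(s)$ empty make up
the scattered part, which is finite by Proposition \ref{prop-empty}. (For the
trivial group, it consists of the trivial representation.)

Suppose that $I(s)$ is non-empty, so that the attached Levi subgroup $L$ is
proper. The strings in $\Lambda(s)$ are the fibers of $\lambda\mapsto\lambda'$. By
Proposition \ref{prop-Levi}, the string over $\lambda'$ is contained in $\Gd$ if
$J_{\Lss}(\lambda',-s\lambda')\in\Ld$, and is disjoint from $\Gd$ otherwise. Since
$s$ involves every simple reflection of $\Lss$, these members of $\Ld$ are
scattered. Proposition \ref{prop-empty} for $\Lss$ shows that there are finitely
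many of them. So $\Gd$ meets the $s$-family in finitely many strings.

Fix an element $\lambda^0$ of one of these strings, and put
$\sigma=J_L(\lambda^0,-s\lambda^0)$. By Proposition \ref{prop-Levi}, $\sigma$ is
unitary and restricts to a scattered member of $\Ld$. For any $\lambda$ in the same
string, $\zeta=\lambda-\lambda^0$ is orthogonal to the roots of $L$. Hence
$s\zeta=\zeta$ and
$2\zeta=(\lambda+s\lambda)-(\lambda^0+s\lambda^0)\in\widehat T$. Now
\eqref{eq-twist} gives $J_L(\lambda,-s\lambda)=\sigma\otimes\chi_\zeta$, and
Theorem \ref{thm-parameter} gives
\[
J(\lambda,-s\lambda)\cong\caL_S(\sigma\otimes\chi_{\zeta-\rho_N}).
\]
The inducing module has infinitesimal character $(\lambda,-\lambda)-\rho(\fru)$.
It is in the good range because $\langle\lambda,\alpha\rangle>0$ for every root
$\alpha$ of $N$.
\end{proof}

\begin{example}
For $SL(2,\bbC)$ and $s=s_1$ we may take $c=0$ in \eqref{eq-bound}, which leaves
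$\lambda=\rho/2$ and $\lambda=\rho$. The spherical module $J(\rho/2,\rho/2)$ does
not contain $V_\rho$, so Lemma \ref{lemma-BP}(b) excludes it. The scattered part
thus consists of the trivial representation $J(\rho,\rho)$. By Proposition
\ref{prop-Levi}, complex $G_2$ then has exactly three strings with nonzero Dirac
cohomology in its unitary dual: the whole $e$-family and, for $i=1,2$, the string
$\lambda_i=1$ in the $s_i$-family. This agrees with \cite[Section 6]{DD}.
\end{example}

\end{document}
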